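# Quasi-parabolic Kazhdan–Lusztig bases from a rank count at $q=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Wang constructed bar involutions and canonical bases on the Hecke modules attached to the reflection subgroups $B_{m_1}\times\cdots\times B_{m_k}\times S_{m_{k+1}}\times\cdots\times S_{m_l}$ of $B_d$. We give a one-page proof of their theorem, for all parameters. A rank count at $q=1$ determines the annihilator of the generating vector, and this gives the bar involution. The subword property gives its triangularity. We also give short proofs of their inversion formula, their $\imath$Schur duality, and their comparison with $\imath$canonical bases.

## 1. Introduction

### The modules

Fix $d\ge1$ and integers $r,m\ge0$, not both zero, and put $n=m/2$. The *letters* are the $2r+m$ numbers $\frac12-n-r,\ \frac32-n-r,\dots,\ n+r-\frac12$. A letter $a$ is *black* if $|a|<n$ and *white* if $|a|>n$.

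Let $W=B_d$ be the group of signed permutations, with Bruhat order $\le$. Let $t_j$ be the sign change at $j$. The simple reflections are $s_0=t_1$ and $s_i=(i,i+1)$. For a word $g=(g(1),\dots,g(d))$, put $g(-j)=g(j)$ if $g(j)$ is black and $g(-j)=-g(j)$ if it is white. Then $W$ acts on words by $(gw)(j)=g(w(j))$. We say that

- $i$ *raises* $g$ if $i>0$ and $g(i)>g(i+1)$, or if $i=0$ and $g(1)<-n$;
- $i$ *lowers* $g$ if $i>0$ and $g(i)<g(i+1)$, or if $i=0$ and $g(1)>n$.

In all other cases $gs_i=g$.

Let $q$ be an indeterminate, and let $p$ be either a second indeterminate or an integer power of $q$. Put $\mathcal A=\mathbb Z[q^{\pm1},p^{\pm1}]$, with fraction field $\mathbb K$. Put $q_0=p$ and $q_i=q$ for $i>0$. The Hecke algebra $\mathcal H$ over $\mathbb K$ has generators $H_0,\dots,H_{d-1}$, subject to the type B braid relations and $(H_i-q_i)(H_i+q_i^{-1})=0$. Its standard basis $\{H_w\}$ has structure constants in $\mathcal A$, and these become those of $\mathbb QW$ at $p=q=1$. Its bar involution is the ring automorphism that inverts $p$, $q$ and every $H_i$.

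Let $V$ have a basis $\{v_a\}$ indexed by the letters, and put $M_g=v_{g(1)}\otimes\cdots\otimes v_{g(d)}$. Following [SW], $\mathcal H$ acts on $V^{\otimes d}$ by

$$
M_gH_i=\begin{cases}
M_{gs_i}&\text{if $i$ raises $g$},\\
M_{gs_i}+(q_i-q_i^{-1})M_g&\text{if $i$ lowers $g$},\\
q_iM_g&\text{if }gs_i=g.
\end{cases}\tag{1}
$$

For completeness we recall why this is an action. The $H_i$ with $i>0$ give Jimbo's type A action [J]. The only other relation that is not immediate is $H_0H_1H_0H_1=H_1H_0H_1H_0$, and for it we may take $d=2$. If both letters are black, $H_0$ is a scalar on the span of the orbit. Otherwise, rename the black letter, if there is one, as $0$. Then (1) is the usual parabolic module [De] for the orbit of a vector in $\mathbb R^2$.

Each orbit contains exactly one *antidominant* word $f$, meaning that $n>f(1)\ge\cdots\ge f(d)$. Let $\mathbb M_f$ be the span of the $M_g$ with $g\in fW$. Suppose the black letters of $f$ are $f(1),\dots,f(b)$. The stabilizer $W_f$ is generated by

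$$G=\{s_j: 1\le j<d,\ f(j)=f(j+1)\}\cup\{t_1,\dots,t_b\}.$$

Every subgroup $B_{m_1}\times\cdots\times B_{m_k}\times S_{m_{k+1}}\times\cdots\times S_{m_l}$ with $\sum m_i=d$ arises as some $W_f$. It is parabolic only when $k\le1$. Let ${}^fW$ be the set of minimal length representatives of the cosets $W_fw$.

### The main theorem

**Theorem A** (Shen–Wang). *Let $f$ be antidominant.*

1. *There is a unique antilinear map $\psi:\mathbb M_f\to\mathbb M_f$ such that $\psi(M_f)=M_f$ and $\psi(xh)=\psi(x)\bar h$ for all $x\in\mathbb M_f$ and $h\in\mathcal H$. It is an involution.*
2. *Let $p\in q^{\mathbb Z}$. For each $\sigma\in{}^fW$ there is a unique $\psi$-fixed element*
$$C_\sigma\in M_{f\sigma}+\sum_{\tau\in{}^fW}q^{-1}\mathbb Z[q^{-1}]\,M_{f\tau}.$$
*Only terms with $\tau<\sigma$ occur in the sum, and the $C_\sigma$ form a basis of $\mathbb M_f$. The same statements hold with $q\mathbb Z[q]$ in place of $q^{-1}\mathbb Z[q^{-1}]$, and define the dual canonical basis $\{C^*_\sigma\}$.*

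### Previous proofs

The parabolic case is due to Kazhdan–Lusztig [KL], Deodhar [De] and, for unequal parameters, Lusztig [L2]. I know of two approaches to the general case.

The original proof first extends Deodhar's lemma to $W_f$ by a six-case analysis [SW, Theorem 3.6]. From this it derives the action of each $H_i$ in terms of ${}^fW$ [SW, Proposition 3.8]. It then finds special reduced expressions and checks the compatibility of $\psi$ case by case. The basis comes from a recursion whose form depends on the exponent of $p$.

The simplest previous construction of $\psi$ is the three-step induction proposed in [SW, Remark 3.13] and developed by Carlini and Shen [CS, §3.2]. One induces in type A, extends the action by $H_0=p$, and induces again. The result is identified with $\mathbb M_f$ through a factorization of ${}^fW$ due to Du and Scott [DS]. For canonical bases, [CS] still uses [SW, Theorem 3.6 and Proposition 3.8].

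There is also a related equal-parameter theory for the quasiparabolic sets of Rains and Vazirani. See Marberg [M], and the account of Lu's results in classical types in [Z, §2.5].

### What is new

The theorems in this paper are those of [SW]. The contribution is in the proofs, chiefly that of Theorem A, which rests on two observations.

- The generators of $W_f$ lift to evident relations satisfied by $M_f$. These are *all* the relations, because rank cannot increase under specialization. So $\psi$ is constructed without induced modules, coset representatives or lengths.
- Triangularity needs only the following weak consequence of (1):
$$M_gH_i^{\pm1}\in M_{gs_i}+\mathcal A\,M_g\qquad\text{for all }g,i.\tag{2}$$
So we need no analogue of Deodhar's lemma, no factorization of ${}^fW$, and no formula for the action in terms of ${}^fW$. We do not even need the identity $M_fH_\sigma=M_{f\sigma}$.

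Section 2 is the complete proof of Theorem A. Sections 3–5 prove the other three theorems announced in [SW]. The inversion formula, proved there with the quasi R-matrix of a quantum symmetric pair, needs no quantum groups at all.

We use the following fact, familiar from deformation arguments.

> **(R)** The rank of a matrix of rational functions is at least the rank of its value at any point where its entries are defined.

Indeed, a minor with a nonzero value is nonzero.

## 2. Proof of Theorem A

### Step 1. The bar involution

By (2), $\mathbb M_f=M_f\mathcal H$. Hence the right ideal $J=\{h\in\mathcal H:M_fh=0\}$ has codimension $[W:W_f]$. Consider the set

$$R=\{H_j-q: f(j)=f(j+1)\}\ \cup\ \{H_{j-1}\cdots H_1(H_0-p):1\le j\le b\}.$$

*Both $R$ and $\bar R$ lie in $J$.* Each $H_i-q_i$ is bar-invariant, so this is clear for the first family. For the second, $M_fH_{j-1}^{\pm1}\cdots H_1^{\pm1}$ is a combination of words obtained by permuting the first $j$ letters of $f$. All these words begin with a black letter, so $H_0-p$ kills them.

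*The set $R$ generates $J$.* At $p=q=1$ the elements of $R$ become $s_j-1$ and

$$s_{j-1}\cdots s_1(s_0-1)=(t_j-1)s_{j-1}\cdots s_1.$$

So the vectors $zH_w$ ($z\in R$, $w\in W$), which span $R\mathcal H$, specialize to the vectors $tw-w$ ($t\in G$, $w\in W$). As $G$ generates $W_f$, the quotient of $\mathbb QW$ by the span of the latter is $\mathbb Q[W_f\backslash W]$. By (R), the codimension of $R\mathcal H$ is at most $[W:W_f]$. Since $R\mathcal H\subseteq J$, we get $R\mathcal H=J$.

Therefore $\bar J=\bar R\mathcal H\subseteq J$, and

$$\psi(M_fh)=M_f\bar h$$

is well defined. This formula is forced by the conditions in part 1, and it defines an involution that satisfies them.

### Step 2. Triangularity

*Each coset $W_fw$ has a least element in the Bruhat order.* This is a general property of reflection subgroups (cf. [Dy]), and here it can be seen directly. Call $w$ *sorted* if the list $w^{-1}(1),\dots,w^{-1}(d)$ has its first $b$ entries positive and increases on each block where $f$ is constant. Left multiplication by $W_f$ permutes the entries within blocks and changes the signs of the first $b$ entries arbitrarily. So each coset has exactly one sorted element.

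By the usual root criterion, $t_jw<w$ if $w^{-1}(j)<0$, and $s_jw<w$ if $w^{-1}(j)>w^{-1}(j+1)$. Thus every unsorted element has a smaller element in its coset. The sorted element is therefore the least one, and ${}^fW$ is the set of sorted elements.

For $\sigma\in{}^fW$ put

$$L_\sigma=\sum_{\tau\in{}^fW,\ \tau<\sigma}\mathcal A\,M_{f\tau}.$$

By what we just proved, $M_{fy}\in L_\sigma$ for every $y\in W$ with $y<\sigma$.

Apply (2) along a reduced expression of $\sigma$. The full expression contributes $M_{f\sigma}$. Every other term is an $\mathcal A$-multiple of some $M_{fy}$, where $y$ is the product of a proper subword, so that $y<\sigma$. Hence

$$M_fH_\sigma\in M_{f\sigma}+L_\sigma\qquad\text{and}\qquad M_f\overline{H_\sigma}\in M_{f\sigma}+L_\sigma .$$

The map $\psi$ sends the first vector to the second. By induction on $\sigma$ we may assume $\psi(L_\sigma)\subseteq L_\sigma$, and we conclude that

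$$\psi(M_{f\sigma})\in M_{f\sigma}+L_\sigma.\tag{3}$$

### Step 3. The bases

This step is Lusztig's standard lemma [L1, 24.2.1], whose proof we include. Let $p\in q^{\mathbb Z}$, so that $\mathcal A=\mathbb Z[q^{\pm1}]$. Suppose the $C_\tau$ with $\tau<\sigma$ have been constructed. They form an $\mathcal A$-basis of $L_\sigma$, so (3) gives

$$\psi(M_{f\sigma})-M_{f\sigma}=\sum_{\tau<\sigma}a_\tau C_\tau,\qquad a_\tau\in\mathcal A.$$

Applying $\psi$ shows that $\bar a_\tau=-a_\tau$. Thus $a_\tau=c_\tau-\bar c_\tau$ for some $c_\tau\in q^{-1}\mathbb Z[q^{-1}]$. Then $C_\sigma=M_{f\sigma}+\sum_{\tau<\sigma}c_\tau C_\tau$ is $\psi$-fixed and has the required form.

For uniqueness, suppose a nonzero $\psi$-fixed vector has all its coefficients in $q^{-1}\mathbb Z[q^{-1}]$. By (3), its coefficient at a maximal element of its support is bar-invariant, hence zero. This is a contradiction. The same argument with $q\mathbb Z[q]$ gives $C^*_\sigma$. ∎

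## 3. The inversion formula

Let $p\in q^{\mathbb Z}$. Extend $\psi$ to $V^{\otimes d}=\bigoplus_f\mathbb M_f$, and write $C_{f\sigma}=C_\sigma$ and $C^*_{f\sigma}=C^*_\sigma$. Let $(\ ,\ )$ be the bilinear form for which the $M_g$ are orthonormal. Let $D$ be the antilinear map $M_g\mapsto M_{-g}$, where every letter is negated. Put

$$\langle x,y\rangle=(x,D\psi(y)).$$

**Theorem D.** *The form $\langle\ ,\ \rangle$ is symmetric, and $\langle C_g,C^*_{-h}\rangle=\delta_{g,h}$ for all words $g,h$.*

*Proof.* For $f$ antidominant and $\sigma\in{}^fW$, put $\ell(f\sigma)=\ell(\sigma)$. We first show that $\ell(gs_i)<\ell(g)$ whenever $i$ lowers $g=f\sigma$. As $\sigma$ is sorted, $\sigma(1),\dots,\sigma(d)$ lie in $\{-d,\dots,-b-1\}\cup\{1,\dots,d\}$. On this set $f$ is weakly decreasing. So if $i$ lowers $g$, then $\sigma(i)>\sigma(i+1)$ when $i>0$, and $\sigma(1)<0$ when $i=0$. In both cases $\sigma s_i<\sigma$, as required.

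It follows that no $i$ raises a word of maximal length in an orbit. Such a word is the negative of an antidominant word, and each orbit contains only one of those. So for antidominant $f$, the word $-f$ is the longest in its orbit. By (3), the coefficient of $M_{-f}$ in $\psi(M_g)$ is $\delta_{g,-f}$. Hence

$$\langle M_f,M_g\rangle=\delta_{g,-f}=\langle M_g,M_f\rangle\qquad\text{for all }g.\tag{4}$$

Negation exchanges raising and lowering, so (1) gives $D(xH_i)=D(x)H_i^{-1}$. Thus $D\psi$ is $\mathcal H$-linear. The matrices in (1) are symmetric, so $\langle xH_i,y\rangle=\langle x,yH_i\rangle$. Consequently

$$\{y:\langle x,y\rangle=\langle y,x\rangle\text{ for all }x\}$$

is an $\mathcal H$-submodule. By (4) it contains every generator $M_f$, so the form is symmetric.

We finish as in [SW]. We have

$$\langle C_g,C^*_{-h}\rangle=(C_g,DC^*_{-h})\in\delta_{g,h}+q^{-1}\mathbb Z[q^{-1}],$$
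$$\langle C^*_{-h},C_g\rangle=(C^*_{-h},DC_g)\in\delta_{g,h}+q\mathbb Z[q].$$

By symmetry, both equal $\delta_{g,h}$. ∎

## 4. The $\imath$Schur duality

As in [SW], we reduce to $q=1$. Two applications of (R) replace the decomposition into simple bimodules used there. In this section $\mathbb K=\mathbb Q(q)$, and $p$ is any nonzero element of $\mathbb K$.

Let $\mathbf U=U_q(\mathfrak{sl}_{2r+m})$, with nodes $i=1-n-r,\dots,n+r-1$. On $V$, the generator $E_i$ is the matrix unit $v_{i+1/2}\mapsto v_{i-1/2}$, and $F_i$ is its transpose. The generator $K_i$ multiplies $v_{i\mp1/2}$ by $q^{\pm1}$ and fixes the other $v_a$. The coproduct is

$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i.$$

The subalgebra $\mathbf U^\imath$ is generated by $E_i,F_i,K_i^{\pm1}$ for $|i|<n$, and by $K_iK_{-i}^{-1}$ and $B_i$ for $|i|\ge n$. With the parameters of [SW],

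$$
\begin{aligned}
B_i&=F_i+E_{-i}K_i^{-1}&&(|i|>n),\\
B_{-n}&=F_{-n}+p\,[E_{1-n},\dots,E_n]K_{-n}^{-1}&&(m\ge1),\\
B_n&=F_n+(-1)^{m-1}q^mp^{-1}[E_{n-1},\dots,E_{-n}]K_n^{-1}&&(m\ge1),\\
B_0&=F_0+q^{-1}E_0K_0^{-1}+\kappa K_0^{-1},\quad \kappa=\tfrac{p-p^{-1}}{q-q^{-1}}&&(m=0).
\end{aligned}
$$

The brackets are left-nested $q$-commutators $xy-q^{-1}yx$. They are the elements $T_{w_\bullet}(E_{\pm n})$ of [SW], written out. We use two standard facts: $\Delta(\mathbf U^\imath)\subseteq\mathbf U^\imath\otimes\mathbf U$ [Le], and $\mathbf U$ commutes with $H_i$ for $i>0$ [J].

**Theorem B.** *The images of $\mathbf U^\imath$ and $\mathcal H$ in $\operatorname{End}(V^{\otimes d})$ are each other's centralizers.*

*Proof.* **Commutation.** Write $p=\xi/\eta$ with $\xi,\eta\in\mathbb Q[q]$ coprime. For letters $a>n$ put

$$u_a^+=\xi v_a+\eta v_{-a},\qquad u_a^-=\eta v_a-\xi v_{-a}.$$

These vectors and the black $v_c$ form a basis of $V$. They remain a basis at $q=1$, where $\xi^2+\eta^2\ne0$. The operator $H_0$ acts by $p$ on the span $V^+$ of the $u_a^+$ and the black $v_c$. It acts by $-p^{-1}$ on the span $V^-$ of the $u_a^-$.

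Multiplying matrix units gives the following actions on $V$. Basis vectors that are not listed go to zero.

- **(a)** For $i>n$: $\ B_iu^\pm_{i-1/2}=u^\pm_{i+1/2}$ and $B_{-i}u^\pm_{i+1/2}=u^\pm_{i-1/2}$.
- **(b)** For $m\ge1$: $\ \xi B_nv_{n-1/2}=u^+_{n+1/2}$ and $\eta B_{-n}u^+_{n+1/2}=(\xi^2+\eta^2)v_{1/2-n}$.
- **(c)** For $m=0$: $\ \xi\eta(B_0-\kappa)$ multiplies $u^+_{1/2}$ by $\frac{q\xi^2+\eta^2}{q+1}$ and $u^-_{1/2}$ by $-\frac{\xi^2+q\eta^2}{q+1}$.

The other generators clearly preserve $V^\pm$ too. So $\mathbf U^\imath$ commutes with $H_0$ on $V$. By the two standard facts, it commutes with $\mathcal H$ on $V^{\otimes d}$.

**Upper bound for the centralizer.** Write $V_1^\pm$ for the values of $V^\pm$ at $q=1$, and put

$$\mathfrak k=\operatorname{End}(V_1^+)\oplus\operatorname{End}(V_1^-),\qquad \mathcal Z=(\mathfrak k^{\otimes d})^{S_d}.$$

The centralizer of $\mathcal H$ is cut out by linear equations: commutation with the $H_i$ for $i>0$, and with the projection onto $V^-$ in the first factor. These equations are defined at $q=1$, where their solution space is $\mathcal Z$. By (R), $\dim\operatorname{End}_{\mathcal H}(V^{\otimes d})\le\dim\mathcal Z$.

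**Lower bound for the image of $\mathbf U^\imath$.** Consider the elements $E_i,F_i$ with $|i|<n$. If $r\ge1$, add the elements in (a)–(c) and $(K_nK_{-n}^{-1}-1)/(q-1)$. At $q=1$, each $K_i$ becomes $1$ and $q$-commutators become commutators. So on $V^{\otimes d}$ each listed element specializes to

$$\delta(x)=\sum_j1\otimes\cdots\otimes x\otimes\cdots\otimes1,$$

where $x$ is its specialization on $V$. We claim that these $x$, together with the identity, generate $\mathfrak k$ as a Lie algebra. This is clear if $r=0$, so let $r\ge1$.

Suppose $m\ge1$. Bracketing (b) with (a) gives the matrix units $v_{n-1/2}\mapsto u_a^+$ and $u_a^+\mapsto v_{1/2-n}$ for all $a>n$. With the $E_i,F_i$ they generate $\mathfrak{sl}(V_1^+)$. Subtracting the $V_1^+$ parts from (a) gives generators of $\mathfrak{sl}(V_1^-)$. The element $(K_nK_{-n}^{-1}-1)/(q-1)$ has traces $1,-1$ on $V_1^+,V_1^-$. With the identity it supplies the remaining two dimensions.

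Suppose $m=0$. Then (c) gives the operator $u^\pm_{1/2}\mapsto\pm u^\pm_{1/2}$, again with traces $1,-1$. If $r\ge2$, bracketing with it separates the $V_1^+$ and $V_1^-$ parts of $B_1$ and of $B_{-1}$. Further brackets with (a) give both $\mathfrak{sl}(V_1^\pm)$. This proves the claim.

The space $\mathcal Z$ is spanned by the $x^{\otimes d}$ with $x\in\mathfrak k$. By Newton's identities, $x^{\otimes d}$ is a polynomial in $\delta(x),\dots,\delta(x^d)$. So the monomials in our listed elements specialize to a spanning set of $\mathcal Z$. By (R), the image of $\mathbf U^\imath$ has dimension at least $\dim\mathcal Z$. It therefore equals $\operatorname{End}_{\mathcal H}(V^{\otimes d})$.

Finally, the $H_i$ are symmetric matrices over the orderable field $\mathbb Q(q)$. Taking orthogonal complements shows that $V^{\otimes d}$ is a semisimple $\mathcal H$-module. The double centralizer theorem gives the other equality. ∎

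## 5. Comparison with the $\imath$canonical basis

Let $p\in q^{\mathbb Z}$. Let $\epsilon_a$ be the weight of $v_a$, put $\alpha_i=\epsilon_{i-1/2}-\epsilon_{i+1/2}$, and put $B_i=F_i$ for $|i|<n$. Write $\mu>0$ if $\mu$ is a nonzero sum of simple roots. The $\imath$canonical basis is defined through two published constructions.

**(i)** [L1, §27.3], [FKK]. Lusztig's antilinear involution $\psi_A$ of $V^{\otimes d}$ preserves weights and fixes $M_g$ for weakly decreasing $g$. It satisfies $\psi_A(xH_i)=\psi_A(x)H_i^{-1}$ for $i>0$. On $V\otimes V^{\otimes(d-1)}$ it equals $\Theta\circ(\psi_A\otimes\psi_A)$, where $\Theta\in1+\prod_{\mu>0}\mathbf U^-_{-\mu}\otimes\mathbf U^+_\mu$.

**(ii)** [BW1], [BK], [BW2]. The quasi K-matrix is $\Upsilon=1+\sum_{\mu>0}\Upsilon_\mu$. Here $\Upsilon_\mu\in\mathbf U^+_\mu$ vanishes unless $\mu$ has the form $\sum_{a>n}c_a(\epsilon_{-a}-\epsilon_a)$. The map $\psi_\imath=\Upsilon\psi_A$ is an involution compatible with the bar involution of $\mathbf U^\imath$. In particular it commutes with every $B_i$.

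The $\imath$canonical basis consists of the $\psi_\imath$-fixed elements of the sets $M_g+\sum_hq^{-1}\mathbb Z[q^{-1}]M_h$. The dual basis is defined with $q\mathbb Z[q]$ instead.

**Theorem C.** *We have $\psi_\imath=\psi$. Hence $\psi$ is compatible with the bar involutions of both $\mathbf U^\imath$ and $\mathcal H$, and $\{C_g\}$, $\{C_g^*\}$ are the $\imath$canonical and dual $\imath$canonical bases.*

The outline is that of [BW1, Theorem 5.8]. An $\mathfrak{sl}_2$ argument, of the kind used to prove uniqueness of quasi R-matrices, replaces the theorem that the quasi R-matrix of $(\mathbf U,\mathbf U^\imath)$ has its first leg in $\mathbf U^\imath$.

*Proof.* Let $f$ be antidominant. If $\mu>0$ has the form in (ii), then some $c_a>0$. The weight of $\Upsilon_\mu M_f$ then has a negative $\epsilon_a$-coordinate, so $\Upsilon_\mu M_f=0$. Thus $\psi_\imath(M_f)=M_f$. Also $\psi_\imath H_i\psi_\imath=H_i^{-1}$ as operators for $i>0$, because $\Upsilon$ commutes with $H_i$. It remains to show that

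$$Y=\psi_\imath H_0\psi_\imath-H_0^{-1}$$

is zero.

Let $d=1$. For $a>n$, the vector $B_{a-1/2}\cdots B_nv_{n-1/2}=v_a+\gamma v_{-a}$ is $\psi_\imath$-fixed. Here $\gamma=p^{-1}$ if $m\ge1$, and $\gamma=\kappa q^{-1}$ if $m=0$. In both cases $\gamma-\bar\gamma=p^{-1}-p$. So

$$\psi_\imath(v_a)=v_a+(p^{-1}-p)v_{-a}=v_{-a}H_0^{-1}=\psi(v_a).$$

Hence $\psi_\imath=\psi$ on $V$, and $Y=0$.

For $d>1$, put $N=V^{\otimes(d-1)}$. Grade $V\otimes N$ through its second factor, so that $1\otimes E_i$ has degree $1$ and $1\otimes F_i$ has degree $-1$. By (i) and (ii), the involution $\psi_\imath$ of $V\otimes N$ is $\psi_\imath\otimes\psi_A$ plus terms of positive degree. By the case $d=1$, all components of $Y$ have positive degree.

Suppose $Y\ne0$. By Theorem B and (ii), $Y$ commutes with each $\Delta(B_i)$, which is $1\otimes F_i$ plus terms of degree $\ge0$. So the lowest component of $Y$ commutes with every $1\otimes F_i$. Take a nonzero matrix entry of this component with respect to the first factor, and then a nonzero weight component of that entry. This is an operator $X\neq0$ on $N$ that commutes with all $F_i$ and has a weight $\mu$ of positive height. In particular $(\mu,\alpha_i)>0$ for some $i$.

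Let $y\in N$ be a highest weight vector of weight $k\ge0$ for the $i$-th copy of $U_q(\mathfrak{sl}_2)$. Then $F_i^{k+1}Xy=XF_i^{k+1}y=0$. But $Xy$ has weight at least $k+1$, and $F_i^{k+1}$ is injective on such weight spaces. So $Xy=0$. These vectors $y$ generate $N$ under $F_i$, so $X=0$, a contradiction. ∎

By Theorem C, the form and the bases in Theorem D are exactly those of [SW].
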